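# A short proof of the Cranston–Gauthier–Mountford large deviation criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cranston, Gauthier and Mountford determined when the lower tail of directed last-passage percolation, and the upper tail of first-passage percolation, decay at volume order. We give a short proof for both models in all dimensions. The optimal path is compared with a single average over paths, which reduces the upper bound to Chernoff bounds for i.i.d. sums. The same estimates give their Gaussian theorem and a criterion that needs no regularity of the tail.

## 1. Statements

Fix $d\ge1$. Both models live in $\mathbb Z^d\times\mathbb Z$.

**Model 1 (last passage).** The directed edges $(x,k)\to(x\pm e_i,k+1)$ carry i.i.d. mean-zero weights $X_e$. Let $Z_n$ be the maximal weight of an $n$-step path from the origin, and let $\mu=\lim Z_n/n$. Put
$$Y_e=-X_e,\qquad p_n=\mathbb P\big(Z_n\le(\mu-\varepsilon)n\big).$$

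**Model 2 (first passage).** The nearest-neighbour edges of $\mathbb Z^{d+1}$ carry i.i.d. weights $\tau_e\ge0$. Let $T_n$ be the infimum of the weights of paths from the origin to $(0,n)$, and let $\nu=\lim T_n/n=\lim\mathbb ET_n/n$. Put
$$Y_e=\tau_e,\qquad p_n=\mathbb P\big(T_n\ge(\nu+\varepsilon)n\big).$$

Let $Y$ be a copy of $Y_e$. As in [CGM], we assume throughout that $\mathbb Ee^{\lambda|Y|}<\infty$ for some $\lambda>0$. In Model 2 this follows from (1) below. The finite constants $\mu$ and $\nu$ are the usual almost sure limits given by subadditivity.

**Theorem 1** ([CGM, Theorems 1.1 and 1.3]). *In either model, suppose that*
$$\mathbb P(Y>y)=\exp\big(-y^{d+1}f(y)\big)\qquad(y>M_0),\tag{1}$$
*where $M_0>0$ and $f$ is positive and nondecreasing. Let $\varepsilon>0$ be arbitrary.*

- *If $\sum_j f(2^j)^{-1/d}<\infty$, then $-\log p_n\asymp n^{d+1}$.*
- *If $\sum_j f(2^j)^{-1/d}=\infty$, then $-\log p_n=o(n^{d+1})$.*

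Here $\asymp$ means that the ratio lies between two positive constants for large $n$. For Model 2, our $d+1$ is the $d$ of [CGM]. We use natural logarithms, which changes their $f$ by a constant factor.

**Theorem 2** ([CGM, Theorem 1.2 and the remark after it]; see also [B]). *In Model 1 with standard Gaussian weights, for every $\varepsilon>0$, we have $-\log p_n\asymp n^2/\log n$ if $d=1$, and $-\log p_n\asymp n^2$ if $d\ge2$.*

To state the extension to arbitrary tails, define
$$h(y)=-\log\mathbb P(Y\ge y)\in[0,\infty].$$

**Theorem 3.** *In either model, without assuming (1), and for every $\varepsilon>0$,*
$$\limsup_{n\to\infty}\frac{\log p_n}{n^{d+1}}<0\quad\Longleftrightarrow\quad\int_1^\infty\min\Big\{1,\ \sup_{x>y}\Big(\frac{x}{h(x)}\Big)^{1/d}\Big\}\,dy<\infty .$$

## 2. Earlier proofs and what is new

Kesten [K] proved volume-order decay for bounded first-passage weights. Chow and Zhang [CZ] proved it for face-to-face passage times under an exponential moment condition.

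The proof in [CGM] first builds many independent channels, using the FKG inequality and a good/bad block renormalization. It then classifies the environment near the origin scale by scale, and joins paths by intersecting large sets of good endpoints.

The simplest earlier proof I know is Ben-Ari's [B]. It is written for directed polymers with a continuous tail, its method also covers the two models here, and it finds the speed in further regimes. Its upper bound on the probability has four steps:

1. a recursive construction of a family of paths near the origin;
2. a moment generating function estimate and a union bound over subfamilies, showing that most of these paths are good;
3. the channel estimate adapted from [CGM, Section 2], and a second union bound, showing that many channels are good;
4. a counting argument that matches a good path to a good channel.

Cosco and Nakajima [CN] obtain sharper first-passage results for Weibull tails. They also use a channel estimate.

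**What is new.** We never classify a block, channel or path as good or bad. Instead we average over entire paths, including the part far from the origin. This gives the pointwise inequalities (7) and (9), whose only random terms are two i.i.d. sums. The channel estimate, FKG, the union bounds over subfamilies and the matching step all disappear. The paths near the origin come from the formula $\lfloor kU\rfloor$, and the tail of $Y$ enters the upper bound only through the numerical inequality (3). The lower bound needs no large deviation estimate for the opposite tail. I have not found Theorem 3 in the literature.

**Borrowed ideas.** Spreading paths so that an edge at distance $k$ carries load $O(k^{-d})$, and forcing bad layers for the lower bound, come from [CGM] and [B]. The sum $B_m$ below is essentially Ben-Ari's. Following a random ray is the device in a classical proof that $\mathbb Z^3$ is transient [LP, Chapter 2]. Lemma 5 is a standard concentration argument from the theory of directed polymers.

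**Tools.** Apart from the limits defining $\mu$ and $\nu$, we quote two textbook inequalities.

- *Cramér–Chernoff* [DZ]. If the $\xi_i$ are i.i.d., $|\xi_1|$ has an exponential moment, and $x<\mathbb E\xi_1$, then there is $c>0$ with $\mathbb P(\xi_1+\dots+\xi_N\le xN)\le e^{-cN}$ for all $N$.
- *Bounded differences* [M]. If a function $G$ of $N$ independent random vectors changes by at most $b$ when one vector is changed, then $\mathbb P(G-\mathbb EG\ge u)\le e^{-2u^2/(Nb^2)}$ for $u>0$.

We also use
$$\mathbb E\,e^{h(Y)/2}\le2.\tag{2}$$
Indeed, $\{y:h(y)>u\}$ is an increasing union of half-lines $[y,\infty)$, each of probability less than $e^{-u}$. Hence $\mathbb P(h(Y)>u)\le e^{-u}$, which gives (2).

## 3. Proof of Theorem 1

All three theorems follow from the next proposition. It is proved in Section 4 for Model 1 and in Section 5 for Model 2.

**Proposition 4.** *For every $\varepsilon>0$ there are $\delta\in(0,1)$ and $c,C>0$ such that the following hold for all large $n$ and all integers $1\le m\le\delta n$.*

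**(a)** *Suppose that $b_1,\dots,b_m\ge0$ satisfy $\sum_k b_k\le\delta n$ and*
$$y\le b_k+(k/m)^d\,h(y)\qquad(y\in\mathbb R,\ 1\le k\le m).\tag{3}$$
*Then $p_n\le Ce^{-cnm^d}$.*

**(b)** *Suppose that $a_1,\dots,a_m\ge0$ satisfy $\sum_k a_k\ge2\varepsilon n$. Then*
$$p_n\ge\tfrac12\exp\Big(-C\sum_{k=1}^m k^dh(a_k)\Big).$$

*Proof of Theorem 1.* For $y>M_0$ we have $h(y)=y^{d+1}f(y-)$, where $f(y-)$ is the left limit. So
$$\rho(y):=\Big(\frac y{h(y)}\Big)^{1/d}=\frac1{y\,f(y-)^{1/d}}$$
decreases to $0$. Fix $M>M_0$ with $\rho(M)\le1$, and define
$$g(t)=\inf\{y\ge M:\rho(y)\le t\}\quad(0<t\le1),\qquad B_m=\sum_{k=1}^m g(k/m).$$
By Fubini's theorem,
$$I:=\int_0^1g(t)\,dt=M+\int_M^\infty\rho(y)\,dy.$$
Splitting the last integral into dyadic intervals shows that $I<\infty$ exactly when $\sum_jf(2^j)^{-1/d}<\infty$. Since $g$ is nonincreasing,
$$\int_{1/m}^1g(t)\,dt\le B_m/m\le I.\tag{4}$$

*Suppose $I<\infty$.* Take $m=\lfloor\delta n/(1+I)\rfloor$ and $b_k=g(k/m)$. Then $\sum b_k\le\delta n$ by (4). If $y>b_k$, then $\rho(y)\le k/m$, that is, $y\le(k/m)^dh(y)$. So (3) holds, and (a) gives $p_n\le Ce^{-c'n^{d+1}}$. Part (b), with the bounded choice $a_k=2\varepsilon n/m$, gives $-\log p_n=O(n^{d+1})$.

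*Suppose $I=\infty$.* Fix $\alpha\in(0,\delta)$ and take $m=\lfloor\alpha n\rfloor$. By (4), $B_m>2\varepsilon n$ for large $n$. So we can choose $0\le a_k<g(k/m)$ with $\sum a_k=2\varepsilon n$. Either $a_k<M$ or $\rho(a_k)>k/m$, and in both cases $k^dh(a_k)\le m^d(h(M)+a_k)$. By (b),
$$-\log p_n\le\log2+C\alpha^d\big(h(M)+2\varepsilon\big)n^{d+1}.$$
Since $\alpha$ is arbitrarily small, $-\log p_n=o(n^{d+1})$. ∎

## 4. Proof of Proposition 4 for last passage

Let $\Lambda_k$, the $k$th *layer*, be the set of edges that can be the $k$th step of a path from the origin. Then $|\Lambda_k|=O(k^d)$.

**Lemma 5.** *For every $\eta>0$ there are $\ell\ge1$ and $v\in\mathbb Z^d$ such that the maximal weight $W$ of a path from the origin to $(v,\ell)$ satisfies $\mathbb EW>(\mu-\eta)\ell$.*

*Proof.* Write $W_v$ for this maximum, for each of the at most $(2\ell+1)^d$ reachable $v$. Let $W'_v$ be the same maximum with the weights clipped to $[-\ell^{1/4},\ell^{1/4}]$. Then
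$$|W_v-W_v'|\le\Delta:=\sum_{e\in\Lambda_1\cup\dots\cup\Lambda_\ell}\big(|X_e|-\ell^{1/4}\big)^+,$$
and $\mathbb E\Delta\to0$ as $\ell\to\infty$ by the exponential moment.

Changing one whole layer changes $W'_v$ by at most $2\ell^{1/4}$. Hence $\mathbb P(W'_v-\mathbb EW'_v\ge\ell^{7/8})\le e^{-\ell^{1/4}/2}$. Summing over $v$, we find that with probability tending to one,
$$Z_\ell=\max_vW_v\le\max_v\mathbb EW_v+\ell^{7/8}+1.$$
Since $Z_\ell/\ell\to\mu$, the lemma follows. ∎

### Proof of (a)

Put $\eta=\varepsilon/3$, take $\ell,v,W$ from Lemma 5, and put $L=2d\ell$. We fan out from the origin along a random ray, and then follow a column of copies of $W$.

**The fan.** Let $U$ be uniform on $[0,1)^d$ and independent of the weights. Write $\mathbb P_U$ and $\mathbb E_U$ for probability and expectation over $U$ alone. Set $z_k=\lfloor kU\rfloor$, coordinatewise. Then $z_k$ is uniform on $\{0,\dots,k-1\}^d$, and $z_k-z_{k-1}\in\{0,1\}^d$.

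The *fan* is the following random path, made of $m$ stages.

- Stage 1 consists of $q=(n\bmod\ell)$ fixed steps from the origin to a point $(x_0,q)$.
- For $2\le k\le m$, stage $k$ takes $L$ steps from position $x_0+2\ell z_{k-1}$ to position $x_0+2\ell z_k$, by a route determined by these two positions. Such a route exists because their $\ell^1$ distance is even and at most $L$.

Let $F_k$ be the set of edges that stage $k$ can use. There is a constant $A\ge1$, independent of $m$ and $n$, such that
$$\text{each stage has at most }A\text{ edges, and the sets }F_k\text{ are disjoint;}\tag{5}$$
$$|F_k|\le Ak^d,\qquad\mathbb P_U(e\in\text{stage }k)\le Ak^{-d}\ \text{ for every edge }e.\tag{6}$$
Indeed, different stages use different layers, and $(z_{k-1},z_k)$ takes at most $(2k)^d$ values. Also, an edge of stage $k$ lies within spatial distance $L$ of $x_0+2\ell z_k$, so a given edge is compatible with at most $(2d+1)^d$ values of $z_k$.

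Let $\Phi=\mathbb E_U\sum_{e\in\text{fan}}Y_e$ and $F=F_1\cup\dots\cup F_m$. Apply (3) to each edge of stage $k$ and average over $U$. The factor $k^d$ in (3) cancels the factor $k^{-d}$ in (6), leaving
$$\Phi\le A\delta n+\frac A{m^d}\sum_{e\in F}h(Y_e).\tag{7}$$
We have $|F|\le Am^{d+1}\le A\delta nm^d$. If $\delta\le\eta/(8A^2)$, then (2) and Markov's inequality give
$$\mathbb P(\Phi\ge\eta n)\le\mathbb P\Big(\sum_{e\in F}h(Y_e)\ge\frac{\eta nm^d}{2A}\Big)\le2^{|F|}e^{-\eta nm^d/(4A)}\le e^{-\eta nm^d/(8A)}.\tag{8}$$

**The columns.** The fan ends at time $s=q+L(m-1)\le L\delta n$, and $n-s=J\ell$ for an integer $J$. Take $\delta$ so small that $s\le n/2$ and $|\mu|s\le\eta n$.

For $z\in\{0,\dots,m-1\}^d$ and $0\le j<J$, let $W_{z,j}$ be the maximal weight of a path
$$\text{from }\ (x_0+2\ell z+jv,\ s+j\ell)\ \text{ to }\ (x_0+2\ell z+(j+1)v,\ s+(j+1)\ell).$$
These variables depend on disjoint sets of edges. Different $j$ use different layers. For equal $j$, the starting positions are at least $2\ell$ apart, and every edge used begins within distance $\ell-1$ of the starting position. So the $W_{z,j}$ are i.i.d. copies of $W$. Moreover $|W|$ has an exponential moment, since it is at most a finite sum of the $|X_e|$.

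For each value of $U$, the fan followed by column $z_m$ is an $n$-step path from the origin. A maximum is at least an average, so
$$\boxed{\ Z_n\ \ge\ \frac1{m^d}\sum_{z,j}W_{z,j}\ -\ \Phi.\ }\tag{9}$$
The sum has $Jm^d\ge nm^d/(2\ell)$ terms. By the Cramér–Chernoff bound, it exceeds $(\mu-\eta)\ell Jm^d$ except with probability $e^{-c_1nm^d}$, where $c_1>0$ does not depend on $m$ or $n$. Outside this exceptional event and the event in (8),
$$Z_n>(\mu-\eta)(n-s)-\eta n\ge(\mu-\varepsilon)n.\qquad∎$$

### Proof of (b)

Let $R$ be the maximum, over $n$-step paths from the origin, of the weight of the last $n-m$ steps. Take the first maximizing path in a fixed order, and let $S$ be the weight of its first $m$ steps. Then $R\le Z_n-S$.

Both $R$ and the chosen path are independent of the weights in $\Lambda_1,\dots,\Lambda_m$. Hence $\mathbb E|S|\le\delta n\,\mathbb E|Y|$, so $\mathbb P(|S|>\varepsilon n/2)\le1/4$ if $\delta$ is small. Since $Z_n/n\to\mu$, it follows that $\mathbb P(R\le(\mu+\varepsilon)n)\ge1/2$ for large $n$.

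The event
$$D=\{Y_e\ge a_k\text{ for all }e\in\Lambda_k,\ 1\le k\le m\}\tag{10}$$
is independent of $R$ and has probability $\exp(-\sum_k|\Lambda_k|h(a_k))$. On $D$ we have $Z_n\le R-2\varepsilon n$. Therefore $p_n\ge\mathbb P(D)/2$. ∎

This completes the proof of Theorem 1 for Model 1, which is [CGM, Theorem 1.1].

## 5. Proof of Proposition 4 for first passage

The argument is the same, with a fan at each end. We call the last coordinate the *height*.

### Proof of (a)

Put $\eta=\varepsilon/3$ and choose an odd $\ell$ with $\mathbb ET_\ell<(\nu+\eta)\ell$. For an integer $r>\ell$, let $W$ be the passage time from the origin to $(0,\ell)$ using only paths inside $(-r,r)^{d+1}$. It is at most the weight of the straight path, so it has an exponential moment. It decreases to $T_\ell$ as $r\to\infty$. By dominated convergence we can fix $r$ with $\mathbb EW<(\nu+\eta)\ell$.

Choose $0\le q<\ell$ with $2q\equiv n\pmod\ell$, and let $z_k=\lfloor kU\rfloor$ as before. Stage 1 of the fan goes $q$ steps up. For $2\le k\le m$, stage $k$ goes $\ell$ steps up, and then horizontally from $2rz_{k-1}$ to $2rz_k$ by a fixed shortest route.

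Each stage has at most $\ell+2dr$ edges, and edges of different stages have midpoints at different heights. The pair $(z_{k-1},z_k)$ again takes at most $(2k)^d$ values, and a given edge of stage $k$ is compatible with at most $3^d$ values of $z_k$. Thus (5) and (6) hold. These were the only properties of the fan used in (8), so (8) holds for its average weight $\Phi$. It also holds for the average weight $\Phi'$ of the fan reflected in the hyperplane at height $n/2$.

The fan ends at height $s=q+\ell(m-1)\le\ell\delta n$, and $n-2s=J\ell$ for an integer $J$. Take $\delta$ so small that $J\ell\ge n/2$. For $z\in\{0,\dots,m-1\}^d$ and $0\le j<J$, let $W_{z,j}$ be the translate of $W$ by $(2rz,s+j\ell)$. Follow the fan, then column $z_m$, then the reflected fan. Averaging over $U$ gives
$$T_n\le\Phi+\Phi'+\frac1{m^d}\sum_{z,j}W_{z,j}.$$

Split the sum into $2r$ classes according to $j\bmod2r$. Within a class the boxes are disjoint, so the terms are i.i.d. Each class has at least $\lfloor J/(2r)\rfloor m^d\ge nm^d/(8r\ell)$ terms when $n$ is large.

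Apply the Cramér–Chernoff bound to the variables $-W_{z,j}$ in each class, and apply (8) to both fans. Except with probability $(2r+2)e^{-cnm^d}$, we obtain
$$T_n<2\eta n+(\nu+\eta)J\ell\le(\nu+\varepsilon)n.\qquad∎$$

### Proof of (b)

Let $\Sigma_k=\{x\in\mathbb Z^{d+1}:|x|_1=k\}$, and now let $\Lambda_k$ be the set of edges joining $\Sigma_{k-1}$ to $\Sigma_k$. Again $|\Lambda_k|=O(k^d)$.

Let $R$ be the passage time from $\Sigma_m$ to $(0,n)$ using no edge of $\Lambda_1,\dots,\Lambda_m$. Take the first minimizing starting point in a fixed order, and let $S$ be the weight of a fixed $m$-step path from the origin to that point. Then $R\ge T_n-S$, and independence gives $\mathbb ES=m\,\mathbb EY$. As before, $\mathbb P(R\ge(\nu-\varepsilon)n)\ge1/2$ for small $\delta$ and large $n$.

Every path from the origin to $(0,n)$ uses an edge of each of $\Lambda_1,\dots,\Lambda_m$ before its last visit to $\Sigma_m$, and uses none afterwards. So $T_n\ge R+2\varepsilon n$ on the event $D$ of (10). Since $D$ is independent of $R$, we get $p_n\ge\mathbb P(D)/2$. ∎

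## 6. Gaussian weights and arbitrary tails

*Proof of Theorem 2.* For a standard Gaussian, $h(y)\ge y^2/2$ when $y\ge0$, and $h(y)\le Ky^2$ when $y\ge1$, for some constant $K$. Take $a_k=b_k=(m/k)^d$, and let $B_m$ be their sum. Then (3) holds because $y\le b+y^2/(2b)$ for $b>0$. Also $\sum_kk^dh(a_k)\le Km^dB_m$.

We have $B_m\asymp m\log m$ if $d=1$, and $B_m\asymp m^d$ if $d\ge2$. Apply (a) with the largest $m$ such that $B_m\le\delta n$, and (b) with the smallest $m$ such that $B_m\ge2\varepsilon n$. For both choices $B_m\asymp n$ and $m=o(n)$. Both bounds on $-\log p_n$ then have order $nm^d$. This is of order $n^2/\log n$ if $d=1$, and of order $n^2$ if $d\ge2$. ∎

*Proof of Theorem 3.* Put
$$Q_t=\{1\}\cup\{y:t^dh(y)<y\},\qquad g(t)=\sup Q_t\in[1,\infty].$$
Define $I$ and $B_m$ from this nonincreasing $g$ as in Section 3, so that (4) holds. For $y\ge1$, we have $g(t)>y$ exactly when $t<\sup_{x>y}(x/h(x))^{1/d}$. By Fubini's theorem, $I$ equals $1$ plus the integral in Theorem 3.

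Suppose $I<\infty$. Then $b_k=g(k/m)$ satisfies (3) by definition. Part (a), with $m=\lfloor\delta n/(1+I)\rfloor$, shows that the limsup is negative.

Suppose $I=\infty$. Then $h(1)<\infty$, since otherwise $g\equiv1$. For each $m$, choose $a_k\in Q_{k/m}$ with $a_k\ge\frac12\min\{g(k/m),m^2\}$. Their sum $\sigma_m$ is at least $\frac12\min\{B_m,m^2\}$, so $\sigma_m/m\to\infty$ by (4). Take $n=\lfloor\sigma_m/(2\varepsilon)\rfloor$, so that $m=o(n)$. Since $k^dh(a_k)\le m^d(h(1)+a_k)$, part (b) gives
$$-\log p_n\le\log2+Cm^d\big(mh(1)+\sigma_m\big)=o(n^{d+1})$$
along this sequence of $n$. Hence the limsup is $0$. ∎
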